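\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\Div}{div}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}

\title[Short proofs of injectivity radius bounds]{Short proofs of
Richard's injectivity radius bounds for manifolds with positive
scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Richard improved Green's bound on the injectivity radius in positive
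scalar curvature for all 3-manifolds other than odd order lens spaces,
and for manifolds dominating $\Sp^2\times\T^{n-k-2}\times\R^k$ with
$n\leq 7$ and $k\leq 2$. We derive these results from a single second
variation computation. For compact 3-manifolds, a case analysis resting
on three different minimal surface theorems is replaced by one
minimization, which produces a fundamental domain of least perimeter in
a double cover.
\end{abstract}

\maketitle

A closed $n$-manifold with $\scal_g\geq n(n-1)$ has injectivity radius
at most $\pi$, by a theorem of Green \cite{Green}. Only the unit sphere
attains this value, so one expects better bounds for other topologies.
Richard \cite{Richard} obtained several, and the purpose of this note is
to prove them more simply. Throughout, $M$ is connected and has no
boundary.

The first result concerns dimension 3.

\begin{theorem}[\cite{Richard}]\label{thm3}
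A closed Riemannian manifold $(M^3,g)$ with $\scal_g\geq 6$ and
$\inj_g>\frac{2\pi}{3}$ is diffeomorphic to a lens space $L(p,q)$ of odd
order $p$.
\end{theorem}

The sphere is the case $p=1$. The second result covers manifolds which
are open or have large diameter.

\begin{theorem}\label{thmdiam}
Let $(M^3,g)$ be complete with $\scal_g\geq 6$, and let
$r>\frac{2\pi}{3}$. Then $\inj_g\leq r$ as soon as
\[
\diam(M,g)>r+\frac{2\pi}{3\sqrt{1-\frac{4\pi^2}{9r^2}}}.
\]
In particular $\inj_g\leq\frac{2\pi}{3}$ if $M$ is not compact.
\end{theorem}

This is slightly stronger than the statement in \cite{Richard}, where
the first term on the right is $2r$. The third result holds up to
dimension 7.

\begin{theorem}[\cite{Richard}]\label{thmn}
Let $(M^n,g)$ be complete with $3\leq n\leq 7$ and $\scal_g\geq n(n-1)$.
If for some $k\in\{0,1,2\}$ there is a proper map
$F:M\to\Sp^2\times\T^{n-k-2}\times\R^k$ of nonzero degree, then
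$\inj_g\leq\frac{2\pi}{n}$.
\end{theorem}

Nonzero degree means that $F^*\neq0$ on the compactly supported de Rham
cohomology $H^n_c$, which forces $M$ to be orientable. The case
$M=\Sp^2\times\T^{n-2}$ is due to Gromov \cite[1.1(b)]{GromovInj}.

The proof of Theorem \ref{thm3} in \cite{Richard} has three geometric
cases. A summand $\Sp^2\times\T^1$ is excluded with Zhu's slicing theorem
\cite{Zhu}. Other connected sums are excluded with the least area
spheres of Hass and Scott \cite{HS}. Space forms of even order are
excluded with the systolic inequality of Bray, Brendle, Eichmair and
Neves \cite{BBEN}. The first two cases also use Gromov's toroidal band
inequality \cite{GromovM}, and the proof ends with the classification of
spherical space forms \cite{Wolf}.

We use none of these five results. All three cases follow from one
statement, Proposition \ref{double}: a closed 3-manifold with
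$\scal_g\geq6$ which has a connected double cover satisfies
$\inj_g\leq\frac{2\pi}{3}$. The least area surface dual to the cover may
be one-sided, which is the usual obstacle to using its stability. But we
only need stability inside a ball of radius less than $\inj_g$, and
there the cover is trivial. This proposition, and the reduction of
Theorem \ref{thm3} to it, are the main new points.

For Theorem \ref{thmn}, the proof in \cite{Richard} combines Gromov's
$\mu$-bubble theorem, an equivariant form of Zhu's theorem and the band
inequality. We keep its strategy, but repeat one cutting step for every
$k$ and finish with an ordinary differential inequality. No torus
factors are added, so there is no symmetry to preserve, and the topology
of the final surface plays no role. Two deep results are quoted, both of
which also underlie \cite{Richard}. They are the regularity of
minimizing boundaries and, for Theorem \ref{thm3} only, Perelman's
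classification.

The analytic tools are known, and we prove them in the form we need.
Lemma \ref{sym} is the descent of Schoen and Yau \cite{SY79} with the
symmetrization of Fischer-Colbrie and Schoen \cite{FCS}, as developed by
Gromov \cite{GromovM,Gromov4}. Lemma \ref{radius} is the radius estimate
of Schoen and Yau \cite{SY83}, with Gromov's constant. Lemma
\ref{bubble} is Gromov's $\mu$-bubble construction \cite{Gromov4}, with
the barrier argument of \cite{ZhuW,CL,GeLi}. Minimizers modulo 2 appear
in systolic geometry in the work of Guth \cite{Guth} and Nakamura
\cite{Nakamura}; the latter also leaves out the odd order lens spaces.

Stronger conclusions are now known in dimension 3. Ge and Li \cite{GeLi}
extended the bound $\frac{2\pi}{3}$ for open manifolds to the conjugate
radius, with the same ingredients as in our Section \ref{secdiam}. Liu
\cite{Liu} lowered it to the optimal $\pi/\sqrt3$ by adding index one
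geodesics and a filling area argument. Chow and Wan \cite{CW} followed
the systole along Ricci flow with surgery to show that it is less than
$\pi$ for metrics with $\scal_g\geq6$ on space forms of order greater
than 2. This forces $p=1$ in Theorem \ref{thm3}. We neither use nor
recover these improvements.

Section \ref{secsym} contains the second variation computation and
Section \ref{secBM} the radius estimate. Theorem \ref{thm3} is proved in
Section \ref{sec3}, without $\mu$-bubbles. These are introduced in
Section \ref{secdiam} to prove Theorem \ref{thmdiam}, and are used again
in Section \ref{secn} for Theorem \ref{thmn}.

\section{Symmetrization with one weight}\label{secsym}

Fix $3\leq n\leq 7$ and set
\[
\sigma(\ell)=\frac{4(n-1)\pi^2}{n\,\ell^2},\qquad\text{so that}\qquad
\sigma\left(\tfrac{2\pi}{n}\right)=n(n-1).
\]
A \emph{weight} on a Riemannian manifold $N$ of dimension $n-m$ is a
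smooth function $f:N\to\R$. Its curvature is
\[
S(N,f)=\scal_N-2\Delta f-\left(1+\tfrac1m\right)|\nabla f|^2 .
\]
When $m=0$ we only allow $f=0$ and omit all terms containing $\frac1m$,
so that $S=\scal_N$. (For $m\geq 1$, $S$ is the scalar curvature of
$g_N+e^{2f/m}dx^2$ on $N\times\T^m$. We will not need this.)

Given a smooth function $h$ on $N$, consider the functional
\begin{equation}\label{energy}
E(\Omega)=P(\Omega)-\int_\Omega he^f,\qquad
P(\Omega)=\int_{\partial^*\Omega}e^f,
\end{equation}
on sets of locally finite perimeter. Minimizers will be obtained from
$BV$ compactness and the lower semicontinuity of $P$. Their regularity
is classical.

\begin{theorem}[see {\cite[Theorem 2.2]{ZZ}}]\label{reg}
Let $3\leq\dim N\leq 7$. Suppose that each point of an open set
$O\subset N$ has a neighborhood in which $\Omega$ minimizes $E$ under
compactly supported modifications. Then in $O$, up to a null set,
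$\Omega$ is an open domain with smooth embedded boundary.
\end{theorem}

The reference has $f=0$, and a conformal change of metric reduces the
general case to that one.

Let $\Sigma\subset N$ be a hypersurface with unit normal $\nu$, second
fundamental form $A$ and mean curvature $H=\Div_\Sigma\nu$. In the rest
of this section $\nabla,\Delta$ refer to $\Sigma$ and
$\bar\nabla,\bar\Delta$ to $N$. Under a variation with normal speed
$\phi$, the derivative of $E$ is
$\int_\Sigma(H+\partial_\nu f-h)\phi\,e^f$, and that of
$H+\partial_\nu f-h$ is
\[
L\phi=-\Delta\phi-\langle\nabla f,\nabla\phi\rangle-V\phi,\qquad
V=|A|^2+\Ric(\nu,\nu)-\bar\nabla^2f(\nu,\nu)+\partial_\nu h .
\]
We call $\Sigma$ \emph{$h$-stable} if $H+\partial_\nu f=h$ and
$\int_\Sigma\phi\,L\phi\,e^f\geq0$ for all $\phi\in C_c^\infty(\Sigma)$.
The smooth boundary of a minimizer of $E$ is $h$-stable. A two-sided
hypersurface minimizing $\int_\Sigma e^f$ is $0$-stable.

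\begin{lemma}\label{sym}
Let $\Sigma\subset(N,f)$ be $h$-stable and let $U$ be a relatively
compact open subset of $\Sigma$. Then $U$ carries a weight $f_1$ with
\[
S(U,f_1)\geq S(N,f)+\tfrac{n}{n-1}h^2-2|\bar\nabla h| .
\]
\end{lemma}

\begin{proof}
Put $Q=2V+\scal_\Sigma-2\Delta f-(1+\frac1m)|\nabla f|^2$. The
identities
\begin{align*}
2\Ric(\nu,\nu)&=\scal_N-\scal_\Sigma+H^2-|A|^2,\\
\bar\nabla^2f(\nu,\nu)&=\bar\Delta f-\Delta f-H\partial_\nu f
\end{align*}
give
\[
Q=S(N,f)+(H+\partial_\nu f)^2+|A|^2+\tfrac1m(\partial_\nu f)^2
+2\partial_\nu h .
\]
By the Cauchy--Schwarz inequality,
\[
|A|^2+\frac{(\partial_\nu f)^2}{m}\geq
\frac{H^2}{n-m-1}+\frac{(\partial_\nu f)^2}{m}\geq\frac{h^2}{n-1},
\]
and therefore $Q\geq S(N,f)+\frac{n}{n-1}h^2-2|\bar\nabla h|$.

On each component of $U$, let $e^\psi$ be a positive first eigenfunction
of $L$ in $H^1_0$. Stability gives $Le^\psi\geq0$, that is
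$V\leq-\Delta\psi-|\nabla\psi|^2-\langle\nabla f,\nabla\psi\rangle$.
With $f_1=f+\psi$ we obtain
\[
Q\leq\scal_\Sigma-2\Delta f_1-|\nabla f_1|^2
-\left(\tfrac1m|\nabla f|^2+|\nabla\psi|^2\right)\leq S(U,f_1),
\]
because the bracket is at least $\frac{1}{m+1}|\nabla f_1|^2$, again by
Cauchy--Schwarz.
\end{proof}

\section{A local Bonnet--Myers theorem for weighted surfaces}
\label{secBM}

Applying Lemma \ref{sym} to a curve gives a radius bound. It matters for
Section \ref{sec3} that the weight is only required near one ball.

\begin{lemma}\label{radius}
Let $\Sigma$ be a closed connected Riemannian surface, $x\in\Sigma$ and
$0<\ell<r$. If a neighborhood of $\overline B_\Sigma(x,r)$ carries a
weight $f$ with $S\geq\sigma(\ell)$, then $\Sigma=B_\Sigma(x,r)$.
\end{lemma}

\begin{proof}
Otherwise the set $\{d_\Sigma(x,\cdot)=r\}$ is not empty. Minimize
$\int e^fds$ among curves in $\overline B_\Sigma(x,r)$ joining $x$ to
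this set. The interior of a minimizer lies in the open ball. It is an
embedded geodesic of $e^{2f}g_\Sigma$, is $0$-stable, and has
$g_\Sigma$-length at least $r$. By Lemma \ref{sym}, a neighborhood of a
subarc $[0,\ell]$ carries a weight $f_1$ with
\[
-2f_1''-\tfrac{n}{n-1}(f_1')^2\geq\sigma(\ell).
\]
For $u=\exp\big(\frac{n}{2(n-1)}f_1\big)$ this reads
$u''+\frac{\pi^2}{\ell^2}u\leq0$. Two integrations by parts give the
contradiction
\[
0\geq\int_0^\ell\Big(u''+\frac{\pi^2}{\ell^2}u\Big)
\sin\frac{\pi s}{\ell}\,ds=\frac{\pi}{\ell}\big(u(0)+u(\ell)\big)>0.
\qedhere
\]
\end{proof}

\begin{corollary}\label{contract}
In the situation of Lemma \ref{radius}, let $\iota:\Sigma\to(M,g)$ be an
isometric immersion into a complete manifold with $\inj_g>r$. Then
$\iota$ is null-homotopic within the $\frac r2$-neighborhood of
$\iota(\Sigma)$.
\end{corollary}

\begin{proof}
The image lies in $B(\iota(x),r)$, so we can contract it to $\iota(x)$
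along radial geodesics. Each of these has length less than $r$ and both
ends on $\iota(\Sigma)$.
\end{proof}

The observation that a margin of $\frac r2$ suffices is in
\cite[Section 1.2]{Liu}. It accounts for the improvement in Theorem
\ref{thmdiam}.

\section{Injectivity radius bounds for closed 3-manifolds}\label{sec3}

In this section $n=3$, so $6=\sigma(\frac{2\pi}{3})$.

\begin{proposition}\label{double}
If a closed manifold $(M^3,g)$ with $\scal_g\geq6$ has a connected
double cover, then $\inj_g\leq\frac{2\pi}{3}$.
\end{proposition}

\begin{proof}
Suppose that $\frac{2\pi}{3}<r<r'<\inj_g$. Let $\hat M$ be the cover and
$\tau$ its deck involution. Consider the sets $\Omega\subset\hat M$ of
finite perimeter such that $\tau\Omega=\hat M\setminus\Omega$ up to a
null set. One such set is obtained by choosing a lift of each 3-simplex
of a smooth triangulation of $M$. The condition is closed in $L^1$, so
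there is such an $\Omega$ of least perimeter.

Any open ball $B\subset\hat M$ of radius $\inj_g$ is disjoint from
$\tau B$. A compactly supported modification of $\Omega$ in $B$ can thus
be matched by the complementary modification in $\tau B$. The result is
admissible, and the change of perimeter is doubled. Hence $\Omega$
minimizes perimeter in $B$ without constraint. By Theorem \ref{reg},
$\Sigma=\partial\Omega$ is a smooth closed $\tau$-invariant surface, and
$\Sigma\cap B$ is $0$-stable.

For $x\in\Sigma$, Lemma \ref{sym} gives a weight with $S\geq6$ on
$\Sigma\cap B(x,r')$. By Lemma \ref{radius}, the component of $\Sigma$
through $x$ lies in $B(x,r)$. So each component of the closed surface
$\Sigma/\tau\subset M$ lies in a contractible ball, and $\Sigma/\tau$
has even intersection number with every loop in $M$.

But a generic path from a point $y\in\Omega$ to
$\tau y\notin\overline\Omega$ crosses $\Sigma$ an odd number of times.
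Its projection is a loop crossing $\Sigma/\tau$ an odd number of times,
a contradiction.
\end{proof}

What remains is group theory. We use Perelman's theorem \cite{Perelman}
that a closed orientable 3-manifold with positive scalar curvature is a
connected sum of copies of $\Sp^2\times\T^1$ and of quotients
$\Sp^3/\Gamma_i$, where the $\Gamma_i\subset SO(4)$ are finite and act
freely.

\begin{proof}[Proof of Theorem \ref{thm3}]
The hypotheses pass to finite covers. By Proposition \ref{double},
\begin{equation}\label{noindex}
\text{no finite index subgroup of $\Gamma=\pi_1(M)$ maps onto
$\mathbb Z/2\mathbb Z$.}
\end{equation}
In particular $M$ is orientable and has no summand $\Sp^2\times\T^1$, so
$\Gamma=\Gamma_1*\dots*\Gamma_j$. The kernel of
$\Gamma\to\Gamma_1\times\dots\times\Gamma_j$ has finite index, and it is
free by the Kurosh subgroup theorem. By \eqref{noindex} it is trivial.
Thus $\Gamma$ is finite, at most one $\Gamma_i$ is nontrivial, and
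$M=\Sp^3/\Gamma$. By \eqref{noindex} again, $\Gamma$ has no subgroup of
order 2, so its order $p$ is odd.

The dimensions of the irreducible complex representations of $\Gamma$
divide $p$. Hence $\R^4\otimes\mathbb C$ splits into pieces of odd
dimension, one of which must be a line. The action on this line is
faithful, since no element other than the identity has the eigenvalue 1.
So $\Gamma$ embeds in $\mathbb C^*$ and is cyclic. A generator rotates
two orthogonal planes of $\R^4$, and both rotations have order $p$
because the action is free. Therefore $M$ is a lens space $L(p,q)$.
\end{proof}

\section{Injectivity radius bounds for large or open 3-manifolds}
\label{secdiam}

We begin with the cutting step. It is stated for all $n\leq7$, since it
is also used in Section \ref{secn}.

\begin{lemma}\label{bubble}
Let $(N,f)$ be a complete weighted manifold with $3\leq\dim N\leq n$,
let $K\subset N$ be closed with compact boundary, and let $0<w<W$. There
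is an open set $\Omega$ with
\[
K\subset\Omega\subset\overline\Omega\subset\{d(K,\cdot)<W\}
\]
whose boundary is a smooth closed hypersurface carrying a weight $f_1$
with $S(\partial\Omega,f_1)\geq S(N,f)-\sigma(w)$. Moreover
$\Omega\setminus K$ is relatively compact.
\end{lemma}

\begin{proof}
The set $\{0<d(K,\cdot)<W\}$ is relatively compact by completeness.
Smooth the function $\min(d(K,\cdot),W)$, multiply it by a constant
slightly less than 1, and subtract a small generic constant. This gives
a smooth function $t$ with $|\nabla t|\leq1$ and with $0,w$ as regular
values, such that $t<0$ on $K$ and $t>w$ where $d(K,\cdot)\geq W$. In
particular $\{0\leq t\leq w\}$ is compact. On $\{0<t<w\}$ set
\[
h=\frac{2(n-1)\pi}{nw}\cot\frac{\pi t}{w}.
\]
Then
\begin{equation}\label{riccati}
\tfrac{n}{n-1}h^2-2|\nabla h|\geq
\sigma(w)\cot^2\tfrac{\pi t}{w}
-\sigma(w)\left(1+\cot^2\tfrac{\pi t}{w}\right)=-\sigma(w).
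\end{equation}

Choose $\delta\in(0,\frac w4)$ so small that on $\{0<t\leq2\delta\}$ and
on $\{w-2\delta\leq t<w\}$ the field $X=e^f\nabla t/|\nabla t|$ is
defined and satisfies $|\Div X|<|h|e^f$. Let $\Omega$ minimize $E$ among
sets with $\{t<\delta\}\subset\Omega\subset\{t<w-\delta\}$, the volume
integral in \eqref{energy} being restricted to $\{t>\delta\}$.

With $D=\{t<2\delta\}$, submodularity of the perimeter and the
divergence theorem give
\[
P(\Omega\cup D)-P(\Omega)\leq P(D)-P(\Omega\cap D)
\leq\int_{D\setminus\Omega}\Div X .
\]
So $D\setminus\Omega$ is null, as otherwise $E(\Omega\cup D)<E(\Omega)$.
The same argument for $(N\setminus\Omega,\,w-t,\,-h)$ shows that
$\Omega\cap\{t>w-2\delta\}$ is null. The boundary of $\Omega$ therefore
stays away from the two constraints. It is smooth by Theorem \ref{reg},
and it is $h$-stable. Lemma \ref{sym} and \eqref{riccati} provide the
weight.
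\end{proof}

\begin{proof}[Proof of Theorem \ref{thmdiam}]
Take $n=3$ and suppose that $\inj_g>r$. The hypothesis reads
$\diam(M,g)>r+w_0$, where $\sigma(w_0)+\sigma(r)=6$. Choose points
$x_0,x_1$ and a number $w$ with
\[
w_0<w<W:=d(x_0,x_1)-r,
\]
and apply Lemma \ref{bubble} with $K=\overline B(x_0,\frac r2)$. Then
$x_0\in\Omega$, $x_1\notin\Omega$, and both points are at distance more
than $\frac r2$ from $\partial\Omega$.

The weight on $\partial\Omega$ has $S\geq6-\sigma(w)=\sigma(\ell)$ for
some $\ell<r$. By Corollary \ref{contract}, each component of
$\partial\Omega$ is null-homotopic in $M\setminus\{x_0,x_1\}$. It thus
has even intersection number with a path from $x_0$ to $x_1$. This is
impossible, because the path starts inside $\Omega$ and ends outside.

If $M$ is not compact its diameter is infinite, and we let $r$ tend to
$\frac{2\pi}{3}$.
\end{proof}

\begin{remark}
Under the hypotheses of Theorem \ref{thm3}, Theorem \ref{thmdiam} shows
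that the universal cover is compact. Together with \eqref{noindex}, this
proves that $\pi_1(M)$ is finite of odd order without Ricci flow.
Perelman's work is needed only to identify $M$ with a quotient of
$\Sp^3$.
\end{remark}

\section{Injectivity radius bounds for
$\Sp^2\times\T^{n-k-2}\times\R^k$}\label{secn}

We first check that cutting preserves the degree.

\begin{lemma}\label{degree}
Let $N$ and $Y$ be oriented manifolds with $Y$ closed and connected and
$\dim N=\dim Y+1$. Let $\Phi=(G,s):N\to Y\times\R$ be smooth and proper.
Let $\Omega\supset\{s\leq0\}$ be an open domain with smooth compact
boundary, on which $s$ is bounded above. Then
$\deg(G|_{\partial\Omega})=\pm\deg\Phi$.
\end{lemma}

\begin{proof}
Take a volume form $\xi$ of total mass 1 on $Y$, and a smooth function
$\chi$ equal to $0$ on $(-\infty,-1]$ and to $1$ on $[0,\infty)$. By
Stokes' theorem,
\[
\pm\deg\Phi=\int_N\chi'(s)\,ds\wedge G^*\xi
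=\int_\Omega d\big(\chi(s)\,G^*\xi\big)=\int_{\partial\Omega}G^*\xi .
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmn}]
We may assume that $F$ is smooth. Let $F_0:M\to\Sp^2$ be its first
component and fix $w>0$. Call \emph{$j$-slice} a closed oriented
weighted $j$-manifold $(N,f)$, with an isometric immersion
$\iota:N\to M$, such that:
\begin{itemize}
\item $S(N,f)\geq n(n-1)-(n-j)\sigma(w)$,
\item some smooth map
$(F_0\circ\iota,\theta_1,\dots,\theta_{j-2}):N\to\Sp^2\times\T^{j-2}$
has nonzero degree.
\end{itemize}
Lemma \ref{bubble} will always be applied with this $w$ and $W=w+1$.

If $k=0$, then $M$ is an $n$-slice. If $k=1$, let $s$ be the last
component of $F$ and apply Lemma \ref{bubble} with $K=\{s\leq0\}$. By
Lemma \ref{degree}, $\partial\Omega$ is an $(n-1)$-slice. If $k=2$,
write $F=(F',z)$ with $z:M\to\R^2$ and take $K=\{|z|\leq1\}$. Again
$\partial\Omega$ is an $(n-1)$-slice, by Lemma \ref{degree} for the
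proper map $(F',z/|z|,\log|z|)$ on $\{z\neq0\}$, whose degree is
$\pm\deg F$.

Given a $j$-slice $N$ with $j\geq3$, lift its metric and weight to the
cover
\[
\hat N=\{(y,s)\in N\times\R:\ \theta_{j-2}(y)=s \bmod 2\pi\}.
\]
This cover is complete, and the map
$(F_0\circ\iota,\theta_1,\dots,\theta_{j-3},s)$ is proper on it and has
nonzero degree. Lemmas \ref{bubble} and \ref{degree} with
$K=\{s\leq0\}$ produce a $(j-1)$-slice, immersed in $M$ through
$\hat N\to N\to M$.

By induction there is a $2$-slice. On one of its components $\Sigma$ the
map $F_0\circ\iota$ has nonzero degree, so $\iota:\Sigma\to M$ is not
null-homotopic. For large $w$, define $\ell_w$ by
$\sigma(\ell_w)=n(n-1)-(n-2)\sigma(w)$. Corollary \ref{contract} shows
that no $r$ satisfies $\ell_w<r<\inj_g$. Hence $\inj_g\leq\ell_w$, and
$\ell_w\to\frac{2\pi}{n}$ as $w\to\infty$.
\end{proof}

\end{document}
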